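\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Analyticity for the Euler equations with surface tension]{On the radius of spatial analyticity for the free boundary Euler equations with surface tension}
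\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that analytic regularity propagates for the free boundary incompressible Euler equations with surface tension. If the initial surface and velocity are analytic, a smooth solution stays analytic up to the boundary during its whole lifespan, and we bound its radius of analyticity from below. The dimension, the vorticity, the size of the datum and the shape of the compact fluid region are arbitrary. The Cauchy--Kovalevskaya theorem does not apply: the particle trajectories are of Gevrey class $3/2$, and in general no better.

The method also gives propagation of analyticity for periodic fully nonlinear systems with elliptic dispersion.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the persistence of analyticity for quasilinear evolution equations of order greater than one. For first order hyperbolic systems the answer is classical: by a theorem of Alinhac and M\'etivier \cite{AM}, a smooth solution with analytic data is analytic as long as it exists; see also \cite{KuN}. The same holds for the Euler equations in a fixed domain \cite{BB,KV}. Cappiello, D'Ancona and Nicola \cite{CDN} found an explicit lower bound on the radius of analyticity for semilinear symmetric hyperbolic systems, to which one may add a skew-adjoint Fourier multiplier of any order. They point to two directions left open: quasilinear or fully nonlinear equations, and more general skew-adjoint terms. The long series of results on the radius for dispersive equations, from \cite{KM} to \cite{SdS,AK}, also concerns dispersion with constant coefficients.

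Both difficulties occur together in the motion of an ideal fluid with surface tension. Without surface tension, analytic water waves were constructed by Ovsjannikov \cite{O} and by Kano and Nishida \cite{KaN} through abstract Cauchy--Kovalevskaya theorems. Alazard, Burq and Zuily \cite{ABZ} estimated the radius of small irrotational gravity waves over long times. Surface tension raises the order of the system to $3/2$. The Sobolev theory is well developed \cite{BG,Sch,CS,SZ1,SZ2}, and analyticity is known for steady waves \cite{KLM,CLW} and for viscous fluids \cite{PS}, where the problem is elliptic or parabolic. For the inviscid Cauchy problem we know of no result showing that analyticity is preserved, even for a short time. Here we prove that it is preserved as long as the solution is smooth.

Let $d\geq2$, $0\leq d_0\leq d$ and $E=\T^{d_0}\times\R^{d-d_0}$. At time $t$ the fluid fills a relatively compact connected open set $\Omega_t\subset E$. Its boundary is smooth and is the disjoint union of two closed hypersurfaces: the free surface $\Gamma_t\neq\emptyset$ and a fixed wall $\Sigma$, which may be empty. This covers drops, bubbles in a container, and periodic water waves, overhanging or not. The equations are
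\begin{equation}\label{euler}
\begin{cases}
\partial_tv+v\cdot\nabla v+\nabla p=g,\quad \dv v=0&\text{in }\Omega_t,\\
p=\sigma\kappa\ \text{ on }\Gamma_t,\qquad v\cdot N=0\ \text{ on }\Sigma,\\
\Gamma_t\text{ is transported by }v.
\end{cases}
\end{equation}
Here $\sigma>0$ and $g\in\R^d$ are constant, $N$ is the outer unit normal, and $\kappa$ is the sum of the principal curvatures, positive for a ball. We write $\Omega=\Omega_0$, $\Gamma=\Gamma_0$, $v_0=v(0)$. A solution is called \emph{smooth} if its flow $X(t):\overline\Omega\to\overline\Omega_t$ is a diffeomorphism and $X$, $p\circ X$ are $C^\infty$ in $(t,y)$ up to the boundary. We measure its size by
\[
M_\ell(t)=\|v(t)\|_{C^\ell(\Omega_t)}+\inf_\Psi\big(\|\nabla\Psi\|_{C^\ell(\Omega)}+\|\nabla\Psi^{-1}\|_{C^\ell(\Omega_t)}\big),
\]
where $\Psi$ runs over the diffeomorphisms $\overline\Omega\to\overline\Omega_t$ which map $\Gamma$ onto $\Gamma_t$. Thus $M_\ell(t)$ depends only on the velocity and the shape at time $t$.

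We say that a smooth map $f$ on the closure of a domain belongs to $\cA(\epsilon)$ if
\[
\sup|\partial^\alpha f|\leq\epsilon^{-|\alpha|}\alpha!\qquad\text{for all }\alpha\neq0.
\]
Then $f$ is analytic, and its Taylor series at every point, boundary points included, converges in the polydisc of radius $\epsilon$. Our main result is the following.

\begin{theorem}\label{main}
There is an integer $\ell=\ell(d)$ with the following property. Let $\partial\Omega$ be analytic and let $v_0$ be analytic near $\overline\Omega$. Then there exist $\epsilon_0>0$ and an increasing function $A$, depending only on $\sigma$, $g$ and the datum, such that every smooth solution of \eqref{euler} on $[0,T^*)$, $0<T^*\leq\infty$, satisfies
\[
X(t),\ X(t)^{-1},\ v(t)\in\cA(\epsilon(t))\qquad\text{for all }t<T^*,
\]
where
\begin{equation}\label{radius}
\epsilon(t)=\epsilon_0\exp\Big(-\int_0^tA(M_\ell(t'))\,dt'\Big).
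\end{equation}
In particular $\Gamma_t$ is an analytic hypersurface. Moreover
\begin{equation}\label{gevrey}
\sup_{y\in\overline\Omega}|\partial_t^kX(t,y)|\leq\epsilon(t)^{-k}(k!)^{3/2},\qquad k\geq1.
\end{equation}
\end{theorem}

As in \cite{AM,CDN}, the existence of the smooth solution is a hypothesis; see \cite{BG,CS,SZ2} for local existence and \cite{LZ,JL} for continuation criteria. The bound \eqref{radius} has the same form as the one in \cite{CDN}. The exponent $3/2$ in \eqref{gevrey} cannot be lowered (Example \ref{sharp}). This is in contrast with a fixed analytic domain, where trajectories are analytic in time \cite{ZF,BF}.

\begin{corollary}\label{waves}
In Theorem \ref{main} let $\Omega_t=\{x'\in\T^{d-1},\ \zeta_*(x')<x_d<\zeta(t,x')\}$, where the bottom $\zeta_*$ is fixed. Suppose that $\zeta(t)$ and $v(t)$ are bounded in $C^{\ell+1}$, and that the depth $\zeta-\zeta_*$ is bounded below by a positive constant, uniformly in $t$. Then $\zeta(t),v(t)\in\cA(\epsilon_1e^{-A_1t})$ for some constants $\epsilon_1,A_1>0$.
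\end{corollary}

Indeed, a map $\Psi$ which is affine in $x_d$ shows that $M_\ell$ is bounded. One then applies the holomorphic implicit function theorem to $\rho\circ X(t)^{-1}$, where $\rho$ is an analytic defining function of $\Omega$.

The same method answers both questions of \cite{CDN} for autonomous periodic systems with elliptic principal part.

\begin{theorem}\label{systems}
Let $\gamma\geq2$ be an integer and let $u$ be a smooth vector-valued solution on $[0,T]\times\T^d$ of
\[
\partial_tu=F\big(x,(\partial^\alpha u)_{|\alpha|\leq\gamma}\big),
\]
where $F$ is real analytic near the values taken by its arguments. Let $P(t)$ be the linearization of the right-hand side at $u(t)$. Assume that $P(t)$ is elliptic of order $\gamma$ for every $t$, and that for some $s>d/2$ and $C>0$ all smooth $w$ satisfy
\begin{equation}\label{linen}
\|w(t)\|_{H^s}\leq C\|w(0)\|_{H^s}+C\int_0^t\|w_t-Pw\|_{H^s}\,dt',\qquad 0\leq t\leq T.
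\end{equation}
If $u(0)$ is analytic, there is $\epsilon>0$ such that $u(t)\in\cA(\epsilon)$ for all $t\in[0,T]$.
\end{theorem}

Let us explain the obstacle. The commutator of $\partial_x^\alpha$ with a variable coefficient operator of order $\gamma>1$ has order $|\alpha|+\gamma-1$, and a shrinking radius cannot absorb it. We therefore perform energy estimates only on \emph{time} derivatives. Since $\partial_t$ is as strong as the operator itself, its commutators cost a factor $k$ but no derivative. We show that analytic data give Gevrey bounds of order $\gamma$ for the time derivatives at $t=0$, that these bounds propagate, and that ellipticity converts them back into analyticity in space. For \eqref{euler} ellipticity controls only the normal displacement of the surface. The other components are recovered from the Cauchy invariants and from incompressibility.

Several ingredients come from earlier work. The induction with a shrinking radius is modelled on \cite{CDN}. Time translations and analytic maps between Banach spaces are used in \cite{KuN} to propagate time analyticity for wave equations. The passage from iterates of an elliptic operator to analyticity goes back to \cite{KoN}. Energies built on material derivatives appear in \cite{Sch,CS,SZ1,JL}, and recursions based on the Cauchy invariants in \cite{ZF,BF}.

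\section{Proof of the main result}\label{secmain}

Put $q=p\circ X$, and let $\beta$ be the signed distance to $\Sigma$, so that $\nabla\beta=N$ on $\Sigma$. On the fixed domain $\Omega$ the equations read
\begin{gather}
(X_{tt}-g)\cdot dX+dq=0,\qquad \cJ(X):=dX^1\wedge\dots\wedge dX^d=dy,\label{lag}\\
q=\sigma\kappa[X]\ \text{ on }\Gamma,\qquad\beta(X)=0\ \text{ on }\Sigma.\label{bc}
\end{gather}
Write $dY\wedge dY'=\sum_idY^i\wedge dY'^i$. The first equation gives $dX_{tt}\wedge dX=0$, and hence the Cauchy invariants
\begin{equation}\label{cauchy}
dX_t\wedge dX=\omega_0,
\end{equation}
where $\omega_0$ is the initial vorticity form.

Functions and forms on $\Omega$ are carried to $\Omega_t$ by $X(t)$. The operators $\nabla$, $\dv$, $\curl$, $\nabla_\Gamma$, $\Delta_\Gamma$ and all norms refer to the Euclidean metric at time $t$, whereas $\partial_t$ is always taken at fixed $y$. In particular $dw\wedge dX=\curl w$ and $\cJ'(X)w=(\dv w)\,dx$. We denote by $\|\cdot\|_r$ and $|\cdot|_r$ the norms of $H^r(\Omega_t)$ and $H^r(\Gamma_t)$.

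The function $M_\ell$ is locally Lipschitz, and
\begin{equation}\label{Mlip}
|M_\ell'|\leq f_1(M_{\ell+4})
\end{equation}
for an increasing function $f_1$. Indeed, if $\Psi$ is admissible at time $t$, then $X(t')\circ X(t)^{-1}\circ\Psi$ is admissible at time $t'$. Moreover the acceleration $g-\nabla p$ is controlled in $C^\ell$ by the Schauder estimates for $\Delta p=-\tr(\nabla v)^2$, with $p=\sigma\kappa$ on $\Gamma_t$ and $\partial_Np=g\cdot N+\nabla^2\beta(v,v)$ on $\Sigma$.

We fix $T<T^*$ and work on $[0,T]$, with the following convention. The letter $C$ denotes a function of $t$, and $L$ a number, of the form
\[
C=f(M_\ell(t)),\qquad L=f\big(\max_{[0,T]}M_\ell\big)\exp\int_0^Tf(M_\ell(t))\,dt.
\]
Here $f\geq1$ is smooth and increasing, may change from line to line, and depends only on $\sigma$, $g$ and the datum. It never depends on the order of the derivative being estimated. Sums and products of numbers of type $L$ are of type $L$. The letter $c$ denotes numerical constants.

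Only finitely many Sobolev spaces will be used, and we take $\ell$ large accordingly. Then the norms of $v$, $\nabla p$, $N$, and the constants in the trace, product and elliptic estimates on $\Omega_t$, are bounded by $C$; this is seen by pulling back with an almost optimal $\Psi$. The norms of $\nabla X$ and $\nabla X^{-1}$ are bounded by $L$, by Gronwall's inequality.

Let $\rho$ solve $-\Delta\rho=1$ in $\Omega$, $\rho=0$ on $\partial\Omega$. It is analytic near $\overline\Omega$ \cite[Chapter 6]{Mo}, it is positive in $\Omega$, and $d\rho\neq0$ on $\partial\Omega$. Let $Z_1,Z_2,\dots$ be the finitely many vector fields
\[
\rho\,\partial_{y_i},\qquad(\partial_{y_i}\rho)\,\partial_{y_j}-(\partial_{y_j}\rho)\,\partial_{y_i}.
\]
They are tangent to $\partial\Omega$ and span its tangent spaces. For a word $I=(i_1,\dots,i_j)$ of length $|I|=j$ put $Z^I=Z_{i_1}\cdots Z_{i_j}$, and let $\cL^I$ be the corresponding product of Lie derivatives. By Cauchy's estimates, if $\vartheta$ is a fixed analytic function or form, any fixed $C^r$ norm of $\cL^I\vartheta$ on $\Omega$ is at most $C_\vartheta^{j+1}j!$.

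Let $s=d+2$. For $\mu=(k,j)\in\N^2\setminus\{0\}$ we define
\[
a^r_{k,j}=\max_{|I|=j}\|\partial_t^kZ^IX\|_r,\qquad b_\mu=a^{s+3}_{k,j}+a^s_{k+1,j}+a^s_{k+2,j}.
\]
All nonlinear terms will be bounded by
\[
Q_\mu[b]=\sum_{i\geq2}K^i\sum_{\substack{\nu_1+\dots+\nu_i=\mu\\ \nu_1,\dots,\nu_i\neq0}}\frac{\mu!}{\nu_1!\cdots\nu_i!}\,b_{\nu_1}\cdots b_{\nu_i},
\]
where $K$ is a function of type $C$ fixed in Section \ref{seclin}. This involves only indices $\nu<\mu$, meaning $\nu\leq\mu$ componentwise and $\nu\neq\mu$.

Given $\gamma\geq1$, we use the weights
\[
\langle\mu\rangle=\gamma k+j,\qquad m(n)=n^{n-4},\qquad m_\mu=m(\langle\mu\rangle).
\]
Unless otherwise stated, $\gamma=3/2$. For $1\leq n'\leq n$ and integers $j\geq1$ one has
\[
m(n')\leq c\,m(n),\qquad m(n+\gamma)\leq c\,n^\gamma m(n),\qquad c^{-j}j!\leq m(j)\leq c^jj!.
\]

\begin{lemma}\label{major}
There is a constant $c_0$ such that
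\begin{equation}\label{conv}
\sum_{0\neq\nu<\mu}\binom\mu\nu\min\{\langle\nu\rangle,\langle\mu-\nu\rangle\}^{3/2}\,m_\nu m_{\mu-\nu}\leq c_0m_\mu.
\end{equation}
If $c_0K\delta\leq1/2$ and $b_\nu\leq\delta R^{k'}S^{j'}m_\nu$ for all $0\neq\nu=(k',j')<\mu$, then
\[
Q_\mu[b]\leq C\delta^2R^kS^jm_\mu.
\]
If $j=0$, this bound improves by the factor $k^{1-\gamma}$. If $j\geq1$, and the hypothesis holds with some $\eta\leq\delta$ in place of $\delta$ whenever $j'\geq1$, then $\delta^2$ can be replaced by $\delta\eta$.
\end{lemma}

\begin{proof}
Let $n_1=\langle\nu\rangle$, $n_2=\langle\mu-\nu\rangle$, $n=n_1+n_2$. For $0<x<1$ the binomial theorem gives $\binom\mu\nu x^{|\nu|}(1-x)^{|\mu-\nu|}\leq1$. Since $|\nu|\leq n_1$ and $|\mu-\nu|\leq n_2$, the choice $x=n_1/n$ yields
\begin{equation}\label{binom}
\binom\mu\nu\leq\frac{n^n}{n_1^{n_1}n_2^{n_2}}.
\end{equation}
So each term of \eqref{conv} is at most $16\min\{n_1,n_2\}^{-5/2}m_\mu$, which is summable over $\N^2\setminus\{0\}$.

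If $j=0$, the right-hand side of \eqref{binom} is the $\gamma$-th power of its value for $\gamma=1$. Hence it is at least $\binom k{k'}^\gamma\geq k^{\gamma-1}\binom k{k'}$, and we gain $k^{1-\gamma}$.

By iteration, the $i$-th term of $Q_\mu[b]$ is at most $K^i\delta^ic_0^{i-1}R^kS^jm_\mu$, with the same gain if $j=0$, and we sum over $i$. If $j\geq1$, every product contains a factor with $j'\geq1$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{gron}
Let $C_0\geq0$ be continuous, $2C_0\delta\leq1$, $W>0$ and $W'=2C_0W$. If $\theta$ is Lipschitz and
\[
\theta(0)\leq\delta W(0),\qquad b\leq C_0(\theta+\delta W),\qquad\theta'\leq C_0(\theta+\delta W)\ \text{ a.e.},
\]
then $b\leq W$.
\end{lemma}

\begin{proof}
We have $(\theta-\delta W)'\leq C_0(\theta-\delta W)$. Hence $\theta\leq\delta W$ and $b\leq2C_0\delta W$.
\end{proof}

Let $\cH f$ be the harmonic function in $\Omega_t$ which equals $f$ on $\Gamma_t$ and has zero normal derivative on $\Sigma$. Let $\cN f=\partial_N\cH f|_{\Gamma_t}$. Theorem \ref{main} rests on the next four propositions.

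\begin{proposition}\label{plin}
Let $\mu=(k,j)\neq0$, $|I|=j$, $w=\partial_t^kZ^IX$, and $h=w\cdot N$ on $\Gamma_t$. Then, for $r\in\{s+1,s+3\}$,
\begin{align}
\|w_{tt}-\sigma\nabla\cH\Delta_\Gamma h\|_s&\leq C\big(\|w\|_{s+1}+\|w_t\|_s+Q_\mu[b]\big),\label{L1}\\
\|w\|_r&\leq C\big(|h|_{r-1/2}+\|w\|_0+Q_\mu[b]+D\big),\label{L2}\\
\|w\|_{s+3}+\|w_{tt}\|_s&\leq C\big(|N\cdot w_{tt}|_{s-1/2}+\|w\|_s+\|w_t\|_s+Q_\mu[b]+D\big).\label{L3}
\end{align}
Here $D=0$ if $k\geq2$, $D=L^{j+1}j!$ if $k=1$, and $D=L^{j+1}j!+\|\curl w\|_{s+2}$ if $k=0$.
\end{proposition}

\begin{proposition}\label{ptime}
On $[0,T]$ we have $b_{k,0}\leq L^km_{k,0}$ for all $k\geq1$. The same holds with $s+3$ in place of $s$.
\end{proposition}

\begin{proposition}\label{ptan}
On $[0,T]$ we have $b_\mu\leq L^{k+j}m_\mu$ for all $\mu=(k,j)\neq0$.
\end{proposition}

\begin{proposition}\label{pnorm}
On $[0,T]\times\overline\Omega$ we have $|\partial_y^\alpha X|+|\partial_y^\alpha X_t|\leq L^{|\alpha|}\alpha!$ for all $\alpha\neq0$.
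\end{proposition}

Let us deduce the theorem. By Proposition \ref{pnorm}, the Taylor series of $X(T)$ and $X_t(T)$ at any point of $\overline\Omega$ define holomorphic maps on a ball of radius $1/L$, with first and second derivatives bounded by $L$. At the centre $\det\nabla X=1$. The inverse function theorem and Cauchy's estimates then show that $X(T)^{-1}$ and $v(T)=X_t(T)\circ X(T)^{-1}$ lie in $\cA(1/L)$, for a larger $L$. Proposition \ref{ptime} and the Sobolev embedding give \eqref{gevrey} at time $T$, with $L$ in place of $\epsilon(T)^{-1}$.

Finally, by \eqref{Mlip},
\[
f\big(\max_{[0,T]}M_\ell\big)\leq f(M_\ell(0))\exp\int_0^T\frac{f'(M_\ell)}{f(M_\ell)}\,f_1(M_{\ell+4})\,dt.
\]
Hence $L\leq\epsilon_0^{-1}\exp\int_0^TA(M_{\ell+4})\,dt$, with $\epsilon_0$ and $A$ independent of $T$. Renaming $\ell+4$ as $\ell$ gives \eqref{radius}. \qed

\section{Proof of Proposition \ref{plin}}\label{seclin}

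We use the following standard facts; see \cite{T} and, for moving domains, \cite{SZ1}. First, for integers $r\geq1$,
\begin{equation}\label{hodge}
\|w\|_r\leq C\big(\|\dv w\|_{r-1}+\|\curl w\|_{r-1}+\|w\cdot N\|_{H^{r-1/2}(\partial\Omega_t)}+\|w\|_0\big).
\end{equation}
Next, since $\Gamma_t$ and $\Sigma$ are disjoint and $\Gamma_t\neq\emptyset$,
\begin{equation}\label{mixed}
\|\phi\|_{r+1}\leq C\big(\|\Delta\phi\|_{r-1}+|\phi|_{r+1/2}+\|\partial_N\phi\|_{H^{r-1/2}(\Sigma)}\big).
\end{equation}
Finally, $\cN$ is self-adjoint and nonnegative in $L^2(\Gamma_t)$. It is a classical pseudodifferential operator of order one with principal symbol $|\xi|$, and it depends smoothly on $t$. Therefore $\partial_t\cN$ and $\partial_t^2\cN$ have order one. So does $[\cN,\Delta_\Gamma]$, because $|\xi|$ and $|\xi|^2$ Poisson commute. In the Sobolev spaces used below, the norms of these operators are bounded by $C$. To see this at time $t$, parametrize $\Omega_{t'}$ by $X(t')\circ X(t)^{-1}$, whose first two derivatives at $t'=t$ are $v$ and $g-\nabla p$.

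We now differentiate the equations. For $I=(i_1,\dots,i_j)$ let $\Phi_\tau=e^{\tau_jZ_{i_j}}\circ\dots\circ e^{\tau_1Z_{i_1}}$. This diffeomorphism of $\overline\Omega$ preserves $\Gamma$ and $\Sigma$, and
\[
\cL^I=\partial_{\tau_1}\cdots\partial_{\tau_j}\Phi_\tau^*\big|_{\tau=0}.
\]
Let $U=(X,X_t,X_{tt})$, and let $\mathcal F(U)$ be one of the following expressions, with values in the space indicated:
\begin{gather*}
(X_{tt}-g)\cdot dX\in H^s(\Omega_t),\qquad\cJ(X)\in H^{s+2}(\Omega_t),\\
\partial_t^2\cJ(X)=\cJ'(X)X_{tt}+\cJ''(X)(X_t,X_t)\in H^{s-1}(\Omega_t),\\
\kappa[X]\in H^{s+1/2}(\Gamma_t),\qquad\beta(X)\in H^{s+5/2}(\Sigma),\\
\partial_t^2\beta(X)=\beta'(X)X_{tt}+\beta''(X)(X_t,X_t)\in H^{s-1/2}(\Sigma).
\end{gather*}
Each of them commutes with changes of the label $y$; in particular $\Phi_\tau^*\mathcal F(U)=\mathcal F(U\circ\Phi_\tau)$.

For fixed $t$, use $x=X(t,y)$ as the label. The target spaces are algebras. Hence $\mathcal F$ is holomorphic and bounded by $C$ on a ball of radius $1/C$ around $U(t)=(x,v,g-\nabla p)$ in $(H^{s+3}\times H^s\times H^s)(\Omega_t)$. Its $i$-th differential therefore has norm at most $K^ii!$, with $K$ of type $C$. This fixes $K$.

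Apply the formula of Fa\`a di Bruno to $\partial_t^k\partial_{\tau_1}\cdots\partial_{\tau_j}\mathcal F(U\circ\Phi_\tau)$. It is a sum over the partitions of the $k+j$ derivatives into blocks. A block of type $\nu$ contributes an argument of norm at most $b_\nu$, and there are $\mu!/(\nu_1!\cdots\nu_i!)$ ordered partitions with types $\nu_1,\dots,\nu_i$. Thus, in the norm of the target space,
\begin{equation}\label{fdb}
\big\|\partial_t^k\cL^I\mathcal F(U)-\mathcal F'(U)(w,w_t,w_{tt})\big\|\leq Q_\mu[b].
\end{equation}

Let us prove \eqref{L1}. Put $G=\|w\|_{s+1}+\|w_t\|_s+Q_\mu[b]$ and $\dot q=\partial_t^kZ^Iq$. Recall that
\[
\kappa'[X]w=-\Delta_\Gamma h-|\mathrm{II}|^2h+w\cdot\nabla_\Gamma\kappa,
\]
where $\mathrm{II}$ is the second fundamental form. From \eqref{lag}, \eqref{bc} and \eqref{fdb} we obtain
\begin{align*}
\|w_{tt}+\nabla\dot q\|_s+|\dot q+\sigma\Delta_\Gamma h|_{s+1/2}&\leq CG,\\
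\|\dv w_{tt}\|_{s-1}+\|N\cdot w_{tt}\|_{H^{s-1/2}(\Sigma)}&\leq CG.
\end{align*}
So the right-hand side of \eqref{mixed}, for $\phi=\dot q+\sigma\cH\Delta_\Gamma h$ and $r=s$, is at most $CG$. Since $w_{tt}-\sigma\nabla\cH\Delta_\Gamma h=(w_{tt}+\nabla\dot q)-\nabla\phi$, this proves \eqref{L1}.

Next, \eqref{fdb} applied to $\cJ(X)$ and to $\beta(X)$ gives
\[
\|\dv w\|_{s+2}+\|w\cdot N\|_{H^{s+5/2}(\Sigma)}\leq C\big(Q_\mu[b]+\|\partial_t^k\cL^Idy\|_{s+2}\big).
\]
If $k\geq1$, we apply $\partial_t^{k-1}\cL^I$ to \eqref{cauchy}:
\[
\sum_{k_1=1}^k\binom{k-1}{k_1-1}\sum_{I_1,I_2}d\partial_t^{k_1}Z^{I_1}X\wedge d\partial_t^{k-k_1}Z^{I_2}X=\partial_t^{k-1}\cL^I\omega_0.
\]
Here $(I_1,I_2)$ runs over the $2^j$ splittings of $I$ into complementary subwords. The term with $k_1=k$ and $I_1=I$ is $\curl w$. In all the other terms both factors have nonzero index, and $\binom{k-1}{k_1-1}\leq\binom k{k_1}$. Hence
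\[
\|\curl w\|_{s+2}\leq C\big(Q_\mu[b]+\|\partial_t^{k-1}\cL^I\omega_0\|_{s+2}\big).
\]
The terms containing $dy$ and $\omega_0$ are at most $L^{j+1}j!$, and they vanish if $k\geq2$. Now \eqref{L2} follows from \eqref{hodge}.

Finally, take the normal trace of \eqref{L1} on $\Gamma_t$. Since $\cN\Delta_\Gamma$ is elliptic of order three,
\[
|h|_{s+5/2}\leq C\big(|N\cdot w_{tt}|_{s-1/2}+G\big).
\]
Insert this in \eqref{L2} with $r=s+3$, and absorb $\|w\|_{s+1}$ by interpolation between $H^s$ and $H^{s+3}$. This bounds $\|w\|_{s+3}$ as in \eqref{L3}. Then \eqref{L1} bounds $\|w_{tt}\|_s$. \qed

\section{Proof of Proposition \ref{ptime}}\label{sectime}

Section \ref{seclin} and the argument below apply to any fixed integer $s\geq d+2$, so the second assertion needs no separate proof.

We start at $t=0$, where $C$ is a constant. By \eqref{L1},
\[
b_\mu\leq C\big(a^{s+3}_{k,j}+a^s_{k+1,j}+Q_\mu[b]\big).
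\]
For $k\leq1$ the analyticity of the datum gives $a^{s+3}_{k,j}\leq C^{j+1}j!$. For $k\geq2$ we use \eqref{L2}. The fields $Z_i$ span the tangent spaces of $\Gamma$, so
\[
|h|_{s+5/2}\leq C\sum_{|J|\leq3}|Z^Jw|_{s-1/2}\leq C\sum_{i=0}^3a^s_{k,j+i}.
\]
By definition $a^s_{k,j+i}\leq b_{k-2,j+i}$ and $a^s_{k+1,j}\leq b_{k-1,j}$ whenever these $b$'s are defined. Also $a^s_{2,0}\leq C$. Therefore, for all $\mu\neq0$,
\begin{equation}\label{init}
b_\mu\leq C\Big(C^jj!+b_{k-1,j}+\sum_{i=0}^3b_{k-2,j+i}+Q_\mu[b]\Big),
\end{equation}
where terms whose index is not in $\N^2\setminus\{0\}$ are omitted.

We claim that $b_\mu\leq\delta R^kS^jm_\mu$ for suitable constants $\delta,S,R$. We argue by induction on $k$ and, for fixed $k$, on $j$. All indices on the right of \eqref{init} precede $\mu$ and have weight at most $\langle\mu\rangle$. By Lemma \ref{major}, the last three terms of \eqref{init} contribute at most
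\[
C\big(R^{-1}+S^3R^{-2}+\delta\big)\,\delta R^kS^jm_\mu.
\]
Choose $\delta$ small, then $S$ large, then $R$ large. The factor in front is then at most $1/2$. Also $C^{j+1}j!\leq\frac12\delta R^kS^jm_\mu$, because $\mu\neq0$. This proves the claim.

From now on we abbreviate $b_k=b_{k,0}$, $m_k=m_{k,0}$ and $Q_k=Q_{k,0}[b]$. We have shown that
\begin{equation}\label{zero}
b_k(0)\leq R_1^km_k,\qquad k\geq1,
\end{equation}
with $R_1$ depending only on $\sigma$, $g$ and the datum.

We turn to the energy estimate. For $k\geq2$ let $w=\partial_t^kX$, $h=w\cdot N$, $z=\cN^{s-1}h$, and
\[
\cE_k^2=(\cN z_t,z_t)+\sigma|\nabla_\Gamma\cN z|_0^2+\|w\|_1^2+\|w_t\|_1^2,
\]
where $(\cdot,\cdot)$ is the scalar product of $L^2(\Gamma_t)$. By the ellipticity of $\cN$, the trace theorem and interpolation, $\cE_k$ is equivalent, up to factors $C$, to
\[
|h|_{s+1}+|h_t|_{s-1/2}+\|w\|_1+\|w_t\|_1.
\]
Let again $G=\|w\|_{s+1}+\|w_t\|_s+Q_k$. Since $h_{tt}=N\cdot w_{tt}+2N_t\cdot w_t+N_{tt}\cdot w$, the estimate \eqref{L1} gives
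\[
|h_{tt}-\sigma\cN\Delta_\Gamma h|_{s-1/2}\leq CG.
\]
The operators $\partial_t(\cN^{s-1})$ and $\partial_t^2(\cN^{s-1})$ have order $s-1$, and $[\cN^s,\Delta_\Gamma]$ has order $s$. As $|h|_{s+1/2}+|h_t|_{s-1/2}\leq CG$, it follows that
\[
|z_{tt}-\sigma\Delta_\Gamma\cN z|_{1/2}\leq CG.
\]
The time derivative of the first two terms of $\cE_k^2$ is $2(\cN z_t,z_{tt}-\sigma\Delta_\Gamma\cN z)$, plus terms in which $\partial_t$ falls on $\cN$ or on the metric. The latter are at most $C(|z_t|_{1/2}^2+|z|_2^2)\leq C\cE_k^2$. For the last two terms of $\cE_k^2$ we use $\|w_{tt}\|_1\leq C(|h|_{7/2}+G)$, which follows from \eqref{L1}. Thus $(\cE_k^2)'\leq C\cE_k(\cE_k+G)$.

By \eqref{L2} we have $\|w\|_{s+1}\leq C(\cE_k+Q_k)$, and by definition $\|w\|_s+\|w_t\|_s\leq b_{k-1}$. Replacing $k$ by $k+1$, we get
\begin{equation}\label{en}
(\cE_{k+1}^2)'\leq C\,\cE_{k+1}\big(\cE_{k+1}+b_k+Q_{k+1}\big).
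\end{equation}
On the other hand, for $w=\partial_t^kX$ we have $N\cdot w_{tt}=\partial_t(N\cdot w_t)-N_t\cdot w_t$. So \eqref{L3} gives
\begin{equation}\label{ell}
b_k\leq C_1\big(\cE_{k+1}+b_{k-1}+Q_k\big),\qquad k\geq2,
\end{equation}
with $C_1$ of type $C$.

By \eqref{L1} with $\mu=(1,0)$ we have $b_1\leq C$. Fix $B$ of type $C$ such that $B\geq2C_1$ and $b_1\leq Bm_1$. Put
\[
R(t)=R_0\exp\int_0^t\lambda\,dt',
\]
where $\lambda$ of type $C$ and $R_0$ of type $L$ will be chosen below. We prove by induction that on $[0,T]$
\begin{equation}\label{claim}
b_k\leq BR^{k-1}m_k.
\end{equation}
Let $k\geq2$, assume \eqref{claim} for smaller indices, and set $W=R^{k-1}m_k$. We apply Lemma \ref{major} at each time with $\delta=B/R$, which is admissible if $R_0$ is large. It gives
\[
b_{k-1}+Q_k\leq CB^2R^{-1}W\leq W
\]
for large $R_0$. By \eqref{ell}, the bound \eqref{claim} therefore holds at every time at which $\cE_{k+1}\leq W$. At such a time Lemma \ref{major} also applies to $Q_{k+1}$, with the gain available for $j=0$:
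\[
Q_{k+1}\leq CB^2R^{k-1}k^{-1/2}m_{k+1}\leq CkW.
\]
Hence, by \eqref{en}, if $\cE_{k+1}=W$ at some time, then $\cE_{k+1}'\leq C_2kW$ at that time. Here $C_2$ does not depend on $k$, $R_0$ or $\lambda$. Choose $\lambda=3C_2$, so that $W'=(k-1)\lambda W>C_2kW$.

By \eqref{zero}, $\cE_{k+1}(0)\leq Cb_{k+1}(0)<W(0)$ for all $k\geq2$, if $R_0$ is large. So $\cE_{k+1}$ never reaches $W$, and \eqref{claim} follows. Since $B$ and $R$ are bounded by numbers of type $L$, the proposition is proved. \qed

\section{Proof of Proposition \ref{ptan}}\label{sectan}

We choose, in this order, a function $C_0$ of type $C$ and numbers $\delta^{-1}$, $R$, $S$ of type $L$. The function $C_0$ will majorize some functions of type $C$ below, none of which depends on $\delta$, $R$ or $S$. The number $\delta$ satisfies $c_0K\delta\leq1/2$ and $2C_0\delta\leq1$ on $[0,T]$. By Proposition \ref{ptime} we can take $R\geq1$ such that
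\[
b_{k,0}\leq\delta R^km_{k,0},\qquad b_{k,j}\leq LR^km_{k,j}\quad\text{for }1\leq j\leq3.
\]
For the second bound use the version with $s+3$ when $k\geq1$, and the bounds on $X$, $v$, $\nabla p$ when $k=0$. Set
\[
\eta(t)=\frac\delta R\exp\Big(-2\int_t^TC_0\,dt'\Big),\qquad W_\mu=\eta R^kS^jm_\mu.
\]
It is enough to prove that $b_\mu\leq W_\mu$ whenever $j\geq1$. This holds for $j\leq3$ if $S$ is large. For $j\geq4$ we argue by induction on $j$ and, for fixed $j$, on $k$.

Let $w=\partial_t^kZ^IX$ with $|I|=j$. Three of the fields in $Z^I$ can be traded for three Sobolev derivatives. Thus, for $i=0,1,2$,
\[
\|\partial_t^iw\|_s\leq L\,b_{k+i,j-3}\leq LR^2S^{-3}W_\mu,
\]
where we used $\langle(k+i,j-3)\rangle\leq\langle\mu\rangle$. For large $S$ this quantity, and also $L^{j+1}j!$, is at most $\delta W_\mu$. By Lemma \ref{major}, $Q_\mu[b]\leq C\delta W_\mu$. If $k\geq1$, then \eqref{L3} gives $b_\mu\leq C\delta W_\mu\leq W_\mu$, as required. If $k=0$, it gives
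\begin{equation}\label{kzero}
b_\mu\leq C\Big(\delta W_\mu+\max_{|I|=j}\|\curl Z^IX\|_{s+2}\Big).
\end{equation}

To estimate the curl we have to integrate \eqref{cauchy} in time. A time derivative weighs more than a space derivative, so we arrange that it falls only on the factor of lower order. Write $X^I=Z^IX$. Then $\sum dX_t^{I_1}\wedge dX^{I_2}=\cL^I\omega_0$, where the sum runs over the splittings of $I$. Define
\[
\Theta_I=\sum_{|I_1|>|I_2|}dX^{I_1}\wedge dX^{I_2},\qquad\theta=\max_{|I|=j}\|\Theta_I\|_{s+2}.
\]
The term with $I_1=I$ is $\curl X^I$, and the others are bounded by $CQ_\mu[b]$. Hence \eqref{kzero} gives $b_\mu\leq C(\theta+\delta W_\mu)$. Moreover
\[
\partial_t\Theta_I=\cL^I\omega_0+\sum_{|I_1|>|I_2|}dX^{I_1}\wedge dX_t^{I_2}-\sum_{|I_1|\leq|I_2|}dX_t^{I_1}\wedge dX^{I_2}.
\]
In every term the factor carrying $\partial_t$ has at most $j/2$ fields. The motion of the domain changes the norm $\|\cdot\|_{s+2}$ at a rate at most $C$. Therefore
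\[
\theta'\leq C\theta+L^{j+1}j!+Cb_{0,j}+C\sum_{1\leq i\leq j/2}\binom ji\,b_{1,i}\,b_{0,j-i}.
\]
By the induction hypothesis and $\eta R\leq\delta$,
\[
b_{1,i}\leq\eta RS^im(i+\tfrac32)\leq c\,\delta S^ii^{3/2}m(i).
\]
So, by \eqref{conv}, the last sum is at most $c\,\delta W_\mu$. We conclude that $\theta'\leq C(\theta+\delta W_\mu)$. Since $X(0)$ is the identity, $\theta(0)\leq L^{j+1}j!\leq\delta W_\mu(0)$ for large $S$. Lemma \ref{gron} now gives $b_\mu\leq W_\mu$. \qed

\section{Proof of Proposition \ref{pnorm}}

By Proposition \ref{ptan} and the Sobolev embedding, both $f=X$ and $f=X_t$ satisfy
\[
\|Z^If\|_{C^1(\overline\Omega)}\leq L^{|I|+1}|I|!,\qquad|I|\geq1.
\]
These bounds extend to products of fields $Y=\chi Z_i$, where $\chi$ ranges over finitely many functions analytic near a compact set. Indeed, a product of $n$ such fields applied to $f$ is a sum of terms
\[
(Z^{I_0}f)(Z^{I_1}\chi_1)\cdots(Z^{I_n}\chi_n),\qquad|I_0|+\dots+|I_n|=n.
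\]
On that compact set each term has $C^1$ norm at most $L^{2n+1}\prod|I_i|!$. Applying one more field multiplies the sum of the numbers $\prod|I_i|!$ by $\sum_i(|I_i|+1)=2n+1$. This sum is therefore at most $2^nn!$, and the total is at most $L^nn!$ for a larger $L$.

In the interior $\partial_{y_i}=\rho^{-1}(\rho\partial_{y_i})$, so the proposition holds on compact subsets of $\Omega$. Near a boundary point we may assume $\partial_{y_d}\rho\neq0$ and use the coordinates $(y',\rho)$. The coordinate fields $Y_1,\dots,Y_{d-1}$ corresponding to $y'$ are of the form $\chi Z_i$. Let $Y_0$ be the remaining one, which is transversal to the boundary.

Fix a point $y\in\overline\Omega$ in this chart; all estimates will be uniform in $y$. We now take $\gamma=1$. For $\mu=(k,j)\neq0$ and $n=k+j$, consider the derivatives $w=Y_0^kY^\alpha X$ with $\alpha\in\N^{d-1}$, $|\alpha|=j$. Put
\[
\theta_\mu(t)=\max_\alpha|\nabla w(t,y)|,\qquad e_\mu(t)=\max_\alpha\big(|\nabla w(t,y)|+|\nabla w_t(t,y)|\big).
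\]
We already know that $e_{0,j}\leq L^jj!$.

Let $k\geq1$. Differentiate the multilinear identities $dX_t\wedge dX=\omega_0$ and $\cJ'(X)X_t=0$ along the coordinate fields. We get
\[
|\dv w_t|+|\curl w_t|\leq C\big(|\nabla w|+Q_\mu[e]\big)+L^{n+1}n!.
\]
A $d\times d$ matrix is bounded by its trace, its antisymmetric part and its restriction to a hyperplane, with a constant depending only on $d$. We apply this to $\nabla w_t$ and the hyperplane spanned by $Y_1X,\dots,Y_{d-1}X$. For $1\leq i<d$,
\[
|(\nabla w_t)\,Y_iX|=|Y_iw_t|=|Y_0(Y_0^{k-1}Y_iY^\alpha X_t)|\leq L\,e_{k-1,j+1}.
\]
Since also $|\partial_t\nabla w|\leq C|\nabla w|+|\nabla w_t|$, we obtain
\begin{equation}\label{nor}
\max\{e_\mu,\theta_\mu'\}\leq C\big(\theta_\mu+Q_\mu[e]\big)+L\,e_{k-1,j+1}+L^{n+1}n!.
\end{equation}
Moreover $\theta_\mu(0)\leq L^{n+1}n!$.

Choose $C_0$ and $\delta$ as in Section \ref{sectan}, and set
\[
W_\mu=\delta\exp\Big(-2\int_t^TC_0\,dt'\Big)R^kS^jm_\mu.
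\]
Take $S$ so large that $e_{0,j}\leq W_{0,j}$ for $j\geq1$. We show that $e_\mu\leq W_\mu$ by induction on $k$ and, for fixed $k$, on $j$. Lemma \ref{major} gives $Q_\mu[e]\leq C\delta W_\mu$, and $L\,e_{k-1,j+1}\leq LSR^{-1}W_\mu$. If $S$ and then $R$ are large numbers of type $L$, the last two terms of \eqref{nor} are each at most $\delta W_\mu$, and $\theta_\mu(0)\leq\delta W_\mu(0)$. Lemma \ref{gron} closes the induction.

Thus $e_\mu\leq L^nn!$. Finitely many fixed analytic charts cover $\partial\Omega$, and returning to Cartesian coordinates only changes $L$. \qed

\section{Proof of Theorem \ref{systems}}

In this section $C$ and $K$ are constants, and the weights $m_\mu$ are formed with the given $\gamma$. For $\mu=(k,j)\neq0$ let $b_\mu$ be the maximum of $\|w\|_{H^{s+\gamma}}+\|w_t\|_{H^s}$ over $w=\partial_t^k\partial^\alpha u$, $|\alpha|=j$. We add $1$ to $b_{0,1}$, to account for the dependence of $F$ on $x$. As in \eqref{fdb},
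\[
\|w_t-Pw\|_{H^s}\leq Q_\mu[b],
\]
with an additional constant on the right if $\mu=(0,1)$. Terms whose index is not in $\N^2\setminus\{0\}$ are again omitted.

At $t=0$ we deduce
\[
b_\mu\leq C\Big(C^jj!+\sum_{i=0}^\gamma b_{k-1,j+i}+Q_\mu[b]\Big).
\]
The induction used for \eqref{init}, with $R$ large compared with $S^\gamma$, gives \eqref{zero}.

For $j=0$ and $k\geq2$, ellipticity and \eqref{linen} applied to $\partial_t^{k+1}u$ give
\[
b_k(t)\leq C\Big(b_{k+1}(0)+b_{k-1}(t)+Q_k(t)+\int_0^tQ_{k+1}\,dt'\Big).
\]
Fix a constant $B\geq1$ with $b_1\leq Bm_1$, and let $R=R_0e^{\lambda t}$. Assume \eqref{claim} on $[0,T]$ for indices less than $k$, and on $[0,t]$ for the index $k$. Lemma \ref{major} gives $Q_{k+1}\leq CB^2kR^{k-1}m_k$ on $[0,t]$. Hence, for large $R_0$ and with $C$ depending on $R_1$,
\[
b_k(t)\leq CB^2\big(R_0^{-1}+\lambda^{-1}\big)R(t)^{k-1}m_k.
\]
For large $R_0$ and $\lambda$ this is at most half of the right-hand side of \eqref{claim}, and by \eqref{zero} the inequality \eqref{claim} is strict at $t=0$. By continuity and induction, \eqref{claim} holds on $[0,T]$ for every $k$.

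Finally, for $j\geq1$ and $j'=\max\{j-\gamma,0\}$, ellipticity gives
\[
b_\mu\leq C\big(1+b_{k+1,j'}+b_{k,j'}+Q_\mu[b]\big).
\]
Choose $\delta$ small, and then a constant $R$ such that $b_{k,0}\leq\delta(R/2)^km_{k,0}$ on $[0,T]$. We show that $b_\mu\leq\delta R^kS^jm_\mu$ by induction on $j$ and then on $k$. If $j\geq\gamma$, the index $(k+1,j')$ has the same weight as $\mu$. If $j<\gamma$, the factor $2^{-k}$ absorbs the ratio $m_{k+1,0}/m_\mu\leq C(k+1)^\gamma$. In both cases
\[
b_\mu\leq C\big((\delta S)^{-1}+RS^{-1}+\delta\big)\,\delta R^kS^jm_\mu,
\]
and the induction closes for large $S$. The case $k=0$ is the assertion. \qed

\section{Examples and remarks}

\begin{example}\label{sharp}
We show that \eqref{gevrey} is optimal, even for particles in the interior of an irrotational drop (see \cite{BG} for the local solvability of this problem). Let $\Omega$ be the unit ball of $\R^d$, let $g=0$ and $\Sigma=\emptyset$, and take
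\[
v_0=\lambda\sum_{n\geq2}e^{-n}\nabla H_n,\qquad H_n=\operatorname{Re}(x_1+ix_2)^n,\qquad\lambda\in\R.
\]
This datum is analytic. Fix $y=(r,0,\dots,0)$ with $0<r\leq1$. We claim that, for almost every $\lambda$, no smooth solution with this datum has a trajectory $X(\cdot,y)$ of Gevrey order less than $3/2$ on any interval $[0,T]$.

By the proof of \eqref{L1}, $\partial_t^{k+2}X(0)$ is found by solving a Dirichlet problem in the ball. The data are multilinear in the fields $\partial_t^{k_i}X(0)$, with $1\leq k_i\leq k+1$ and $\sum k_i\leq k+2$. This recursion makes sense for all $\lambda$. It shows that $P_k(\lambda)=\partial_t^kX^1(0,y)$ is a polynomial of degree at most $k$.

The coefficient of $\lambda$ is given by the equations linearized at rest,
\[
w_{tt}=\sigma\nabla\cH(\Delta_\Gamma+d-1)(w\cdot N).
\]
For these equations $\nabla H_n$ oscillates with Rayleigh's frequency $\varpi_n$, where $\varpi_n^2=\sigma n(n-1)(n+d-1)$. So for odd $k\geq3$, keeping only the term $n=k$,
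\[
|P_k'(0)|=\sum_{n\geq2}e^{-n}nr^{n-1}\varpi_n^{k-1}\geq c_1^k(k!)^{3/2},\qquad c_1=c_1(\sigma,r)>0.
\]
Suppose that, for some integer $\Lambda\geq1$, the set
\[
\big\{|\lambda|\leq\Lambda:\ |P_k(\lambda)|\leq\Lambda^k(k!)^{3/2-1/\Lambda}\text{ for all }k\geq1\big\}
\]
has positive measure. The inequalities of Remez and Markov \cite[Section 5.1]{BE} then give $|P_k'(0)|\leq c_2^k(k!)^{3/2-1/\Lambda}$ for some $c_2$, a contradiction. So all these sets are null, which proves the claim.
\end{example}

\begin{example}
The radius can tend to zero. Let $\Omega_t=\T^2\times(0,1)$, with the free surface on top and $g=-|g|e_3$. The shear flow of DiPerna and Majda \cite{DM},
\[
v=\Big(x_3,\ \frac1{2+\cos(x_1-tx_3)},\ 0\Big),\qquad p=|g|(1-x_3),
\]
solves \eqref{euler} for all $t$ and all $\sigma$. It has complex poles at distance $O(1/t)$ from the fluid. Hence no lower bound independent of time holds for all global solutions.
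\end{example}

\begin{remark}
We do not know whether the exponential rate in Corollary \ref{waves} is attained. The constants in Theorem \ref{main} are not uniform as $\sigma\to0$, since \eqref{L3} uses the ellipticity provided by surface tension. Unbounded fluid regions are not treated here.
\end{remark}

\end{document}
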